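\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mechanism}{Mechanism}
\newtheorem*{example}{Example}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\JP}{JP}
\DeclareMathOperator{\dom}{dom}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Strongly Truthful Multi-Task Peer Prediction:\\ A Two-Point Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

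\begin{document}
\maketitle

\begin{abstract}
Multi-task peer prediction pays for unverifiable reports according to how the
reports of different agents fit together over many tasks. Schoenebeck and Yu
showed that any accurate learner of scoring functions yields a mechanism that is
approximately truthful, informed-truthful, or strongly truthful, depending on
the prior and on a convex function $\Phi$.

We give an elementary proof of their theorem. If we run the agents' strategies
on independent signals, the shortfall in their payment becomes the expectation
of a nonnegative loss. Truthfulness follows from the sign of the loss, and
strong truthfulness from two terms of the expectation.
\begin{description}
\item[Fewer Tools] The proof uses no ideal scoring function, no variational
representation theorem, no data processing inequality, and no derivatives.
\item[Sharper Conclusions] Strong truthfulness needs only strict convexity of
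$\Phi$, and it comes with an explicit margin. For informed truthfulness we
supply a necessary nondegeneracy condition that the original statement omits.
\end{description}
\end{abstract}

\section{Introduction}
A principal who cannot check an answer can still compare it with someone else's.
In the \emph{multi-task setting}~\cite{DG13}, the principal can also compare
answers to unrelated tasks, and so tell real correlation from blind agreement.
Here is a small instance.

\begin{example}[Noisy bits]
Alice and Bob each see a fair bit, and their bits agree with probability $3/4$.
The ratio of the joint probability to the product of the marginals is $3/2$ on
agreeing pairs and $1/2$ on the others. Fix a table $K$ of scores for pairs of
reports. Pay $K$ on two reports from the same task, and charge $K^2/4+1$ on two
reports from different tasks.

Now imagine handing the agents \emph{independent} bits. Let $R$ be the ratio at
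these bits, and let $Z$ be the score of the resulting reports. For all
strategies, the expected payment in the real game turns out to be
$\frac14-\E[(R-Z/2)^2]$. The agents collect the full $1/4$ only if $R$ can be
read off their reports.
\end{example}

This payment rule is a \emph{$\Phi$-pairing mechanism} of Schoenebeck and
Yu~\cite{SY21}, with $\Phi(a)=a^2-1$. Their main result
\cite[Theorem~6.1]{SY21} allows the table $K$ to be learned from the agents' own
reports. If the learner is accurate on truthful data, the mechanism is
approximately truthful, however the learner behaves on manipulated data. For
suitable $\Phi$, it is approximately strongly truthful on every finite
stochastically relevant prior. We show that the observation in the example
proves the whole theorem.

\paragraph{Our Techniques:}
The proof in~\cite{SY21} is built around \emph{ideal} scoring functions, the
maximizers in the variational representation of $\Phi$-divergence. It averages
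out the agents' randomness by Jensen's inequality for the conjugate $\Phi^*$,
and then applies the representation. For strictness, it determines when both
steps are tight and inverts $\Phi'$. It then applies the resulting lemmas again,
to the distribution of the reports, to handle a learned scoring function.

We leave the agents' randomness in place and write both terms of the payment on
one probability space. The payment is then the $\Phi$-mutual information minus
an expected loss. A non-permutation strategy profile creates two outcomes with
the same reports but different ratios. No single score has small loss on both,
because a line below a strictly convex graph cannot be close to it at two
different points. This bound holds for all scoring functions at once, so we
never have to find the best one, or even know that it exists.

\paragraph{Our Contributions:}
\begin{description}
\item[Fewer Tools] The complete proof is in Sect.~\ref{sec:lem}. From convex
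analysis it takes only the definitions and one supporting line of $\Phi$.
\item[Sharper Conclusions] We remove two hypotheses on $\Phi$ from the strong
truthfulness guarantee, and show that every nearly optimal strategy profile is
nearly a permutation (Corollary~\ref{cor:stable}). The informed truthfulness
guarantee, as printed in~\cite{SY21}, fails when the $\Phi$-mutual information
of the prior is zero (Proposition~\ref{prop:zero}). We prove it in all other
cases.
\end{description}

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & Schoenebeck and Yu~\cite{SY21} & This paper\\
\midrule
Benchmark payment & ideal scoring function for the reports & supremum of the payment\\
Upper bound & Jensen and variational representation & the loss is nonnegative\\
Strictness & two equality cases, inversion of $\Phi'$ & two terms of one sum\\
Strictness assumes & $\Phi,\Phi^*$ strictly convex, $\Phi$ differentiable & $\Phi$ strictly convex\\
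Margin & qualitative & explicit\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related Work}
\paragraph{Multi-task setting}
Dasgupta and Ghosh~\cite{DG13} introduce bonus and penalty payments for binary
signals, and Shnayder et al.~\cite{SAFP16} extend them to finite signal spaces.
Kong and Schoenebeck~\cite{KS19} pay the $\Phi$-mutual information of the
reports and argue by data processing, with strictness for fine-grained priors.
In~\cite{KS18} they elicit forecasts with a bonus minus a conjugated penalty.
Kong~\cite{Kong20} obtains exact guarantees from finitely many tasks by means of
determinants. Aznag et al.~\cite{Aznag26} and Kong~\cite{Kong26} study the
limits of such exact mechanisms.

The closest work is~\cite{SY21} itself, and we know of no other proof of its
main theorem. We keep three of its steps: conditioning on the learning tasks,
the bound for oblivious agents, and the pigeonhole argument that finds two
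signals with a common report. Also, for truthful reports and smooth $\Phi$, our
Lemma~\ref{lem:identity} is their Bregman identity \cite[Lemma~7.1]{SY21}, which
they use to analyze learners. What we add is that the identity holds under every
strategy profile, and that with a two-point bound it replaces the rest of the
incentive analysis.

\paragraph{Miscellany}
The variational representation is from Nguyen, Wainwright and
Jordan~\cite{NWJ10}. The loss we use is the Fenchel--Young loss~\cite{BMN20}.
Running a channel under the reference measure is a classical device in proofs of
data processing~\cite{AS66,Csiszar67}. One could also derive the theorem from
the representation together with data processing and its equality case; our
argument needs none of the three. Bounding a risk from below by two
indistinguishable outcomes is the idea of Le Cam's two-point
method~\cite{LeCam73}. The supremum of the payment over scoring functions
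appears in Robertson~\cite{Robertson26} as a value envelope.

\subsection{Structure of Paper}
Sect.~\ref{sec:pre} fixes the model. Sect.~\ref{sec:mech} states the mechanism
and the theorem, and Sect.~\ref{sec:lem} proves the theorem.
Appendix~\ref{sec:app} proves two complements, on which the main proof does not
depend.

\section{Preliminaries}\label{sec:pre}
The model and the definitions are those of~\cite{SY21}.

\subsection{Mechanism Design for Information Elicitation}
On each of $m$ tasks, Alice observes a signal in $\X$ and Bob a signal in $\Y$.
The signal pairs are i.i.d.\ with law $P$, which belongs to a family $\cP$.
Alice's strategy is a Markov kernel $\theta_A$ from $\X$ to $\X$: on signal $x$
she draws her report from $\theta_A(x,\cdot)$, with fresh randomness for each
task. Bob independently uses a kernel $\theta_B$ on $\Y$. We write
$\bth=(\theta_A,\theta_B)$ for the profile and $\btau$ for truth-telling. A
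profile is a \defn{permutation} if both kernels are deterministic bijections. It
is \defn{oblivious} if at least one kernel ignores its signal.

The two agents will have the same expected payment, so one mapping $F(\bth,P)$
describes both. It is \defn{truthful} if $F(\bth,P)\le F(\btau,P)$ for all
$\bth$ and all $P\in\cP$. This covers unilateral deviations, so $\btau$ is then
an equilibrium. A truthful mapping is \defn{informed-truthful} if the inequality
is strict for every oblivious $\bth$, and \defn{strongly truthful} if it is
strict for every non-permutation $\bth$.

\begin{definition}\label{def:approx}
A mechanism is \defn{$(\delta,\epsilon)$-truthful on $\cP$ with
$S(\delta,\epsilon)$ tasks} if there is a truthful mapping $F$, not depending on
$\delta$ or $\epsilon$, with the following property. For all $\delta\in(0,1)$,
$\epsilon>0$, $m\ge S(\delta,\epsilon)$ and $P\in\cP$, there is an event of
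probability at least $1-\delta$ given which each agent's expected payment is
\begin{enumerate}
\item at least $F(\btau,P)-\epsilon$ under $\btau$, and
\item at most $F(\bth,P)$ under every $\bth$.
\end{enumerate}
The informed-truthful and strongly truthful versions require the corresponding
property of $F$.
\end{definition}

\subsection{Prior Assumptions}
Each prior has a density whose marginal densities $P_X$ and $P_Y$ are everywhere
positive. Thus $P$ has density
\[
\JP(x,y)=\frac{P(x,y)}{P_X(x)P_Y(y)}
\]
with respect to the product law $P_XP_Y$. Alice's posterior on Bob's signal,
after she sees $x$, is $\JP(x,\cdot)P_Y$. The prior is \defn{stochastically
relevant} if, for each agent, distinct signals give distinct posteriors. We take
this to include that neither signal is almost surely constant.\footnote{This is
implicit in~\cite{SY21}, where truth-telling is never oblivious. Our proof uses
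it only for part~2 of Theorem~\ref{thm:main}.}

\subsection{Convex Analysis and \texorpdfstring{$\Phi$}{Phi}-divergence}
Let $\Phi$ be convex and finite on an interval containing $[0,\infty)$, with the
usual normalization $\Phi(1)=0$. Its conjugate is
$\Phi^*(k)=\sup_a\{ak-\Phi(a)\}$, and $\dom(\Phi^*)$ is the set where this is
finite. By the definition of $\Phi^*$, the \defn{loss}
\begin{equation}\label{eq:loss}
\ell(a,k)\triangleq\Phi(a)-ak+\Phi^*(k)
\quad\text{satisfies}\quad \ell(a,k)\ge0
\qquad(a\ge 0,\ k\in\dom(\Phi^*)).
\end{equation}
The \defn{$\Phi$-mutual information} of $P$ is
$I(P)\triangleq D_\Phi(P\,\|\,P_XP_Y)=\E_{P_XP_Y}[\Phi(\JP)]$.

Let $c$ be the slope of a supporting line of $\Phi$ at $1$, so that
$\Phi^*(c)=c$ and $\ell(a,c)=\Phi(a)-c(a-1)$. Since $\JP$ has mean $1$ under
$P_XP_Y$,
\begin{equation}\label{eq:I}
I(P)=\E_{P_XP_Y}[\ell(\JP,c)]\in[0,\infty].
\end{equation}

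\section{The Pairing Mechanism in the Detail-Free Setting}\label{sec:mech}
A \defn{scoring function} is a map $K:\X\times\Y\to\dom(\Phi^*)$. A
\defn{learner} $\cL$ maps a list of report pairs to a scoring function.

\begin{mechanism}[$\Phi$-pairing with a learner~\cite{SY21}]\label{mech}
Set aside two or more scoring tasks, and run $\cL$ on the reports for the other
tasks to obtain $K$. For each agent, choose scoring tasks $b,p,q$ with $p\ne q$,
without looking at the reports, and pay
\begin{equation}\label{eq:pay}
K(\hat x_b,\hat y_b)-\Phi^*\bigl(K(\hat x_p,\hat y_q)\bigr).
\end{equation}
Here $\hat x_s$ and $\hat y_s$ are the reports on task $s$. We call
$(\hat x_b,\hat y_b)$ the \emph{bonus pair} and $(\hat x_p,\hat y_q)$ the
\emph{penalty pair}.
\end{mechanism}

For a fixed $K$, let $u(\bth,P,K)$ be the expectation of~\eqref{eq:pay}. As
in~\cite{SY21}, we consider only those $\bth$ and $K$ for which both terms
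of~\eqref{eq:pay} are integrable. This is automatic on finite spaces, and also
for constant $K$.

The learner is \defn{$(\delta,\epsilon)$-accurate on $(\cP,\Phi)$ with
$S_L(\delta,\epsilon)$ samples} if the following holds for all $P\in\cP$,
$\delta\in(0,1)$ and $\epsilon>0$. Given at least $S_L(\delta,\epsilon)$ i.i.d.\
samples from $P$, with probability at least $1-\delta$ its output $K$ satisfies
\begin{equation}\label{eq:acc}
u(\btau,P,K)>I(P)-\epsilon.
\end{equation}
In particular, accuracy forces $I(P)<\infty$.

\begin{theorem}[cf.\ {\cite[Theorem~6.1]{SY21}}]\label{thm:main}
Let $\cL$ be $(\delta,\epsilon)$-accurate on $(\cP,\Phi)$ with
$S_L(\delta,\epsilon)$ samples, and give it at least that many tasks. Then on
$\cP$, with $2+S_L(\delta,\epsilon)$ tasks, Mechanism~\ref{mech} is
\begin{enumerate}
\item $(\delta,\epsilon)$-truthful;
\item $(\delta,\epsilon)$-informed-truthful if $I(P)>0$ for all $P\in\cP$, which
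is the case if the priors are stochastically relevant and $\Phi$ is not affine
on any neighborhood of $1$;
\item $(\delta,\epsilon)$-strongly truthful if the priors are stochastically
relevant, $\X$ and $\Y$ are finite, and $\Phi$ is strictly convex.
\end{enumerate}
\end{theorem}

Parts~1 and~2 allow infinite and continuous signal spaces. In part~3, the
original also assumes that $\Phi$ is differentiable and $\Phi^*$ is strictly
convex.

In part~2, the original assumes only stochastic relevance, and its proof asserts
that $I(P)>0$ follows. This is true for every strictly convex $\Phi$ and for
$\Phi(a)=|a-1|/2$, which together include all the examples in~\cite{SY21}. It is
false for the noisy bits with $\Phi(a)=\max\{a-2,0\}$. The next proposition
shows that our condition excludes only pairs $(\Phi,P)$ for which the original
statement fails.

\begin{prop}[Zero information]\label{prop:zero}
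If $I(P)=0$, there is an accurate learner on $(\{P\},\Phi)$ for which
Mechanism~\ref{mech} is not $(\delta,\epsilon)$-informed-truthful with any
number of tasks.
\end{prop}

The proof of part~3 also describes the profiles that can compete with
truth-telling at a fixed $\epsilon$.

\begin{corollary}[Stability]\label{cor:stable}
In the setting of part~3, fix $P\in\cP$. There is a constant $C=C(P,\Phi)$ such
that, if $u(\bth,P,K)\ge I(P)-\epsilon$ for some $K$, then there are
permutations $\pi_A$ and $\pi_B$ with
\[
\theta_A(x,\pi_A(x))\ge1-C\epsilon
\quad\text{and}\quad
\theta_B(y,\pi_B(y))\ge1-C\epsilon
\qquad\text{for all }x\in\X,\ y\in\Y.
\]
\end{corollary}

\section{Main Technical Lemma}\label{sec:lem}
Consider the following \defn{independent experiment}. Draw $(X,Y)$ from
$P_XP_Y$, and let the agents produce reports $(\hat X,\hat Y)$ according to
$\bth$. Set
\[
R=\JP(X,Y),\qquad Z=K(\hat X,\hat Y).
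\]

\begin{lemma}[Shortfall is expected loss]\label{lem:identity}
For every profile $\bth$ and scoring function $K$,
\[
I(P)-u(\bth,P,K)=\E[\ell(R,Z)].
\]
\end{lemma}
\begin{proof}
Since $p\ne q$, the penalty pair has the law of $(\hat X,\hat Y)$. The bonus
pair comes from the same kernels applied to signals with law $\JP\cdot P_XP_Y$,
so its expected score is $\E[RZ]$. Hence $u(\bth,P,K)=\E[RZ-\Phi^*(Z)]$.
Subtract this from $I(P)=\E[\Phi(R)]$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Fix $P\in\cP$ and drop it from the notation. All three parts use the mapping
\[
F(\bth)\triangleq\sup_K u(\bth,K).
\]

\emph{Part 1.} By Lemma~\ref{lem:identity} and~\eqref{eq:loss}, $F(\bth)\le I$
for every $\bth$. For every $\epsilon>0$ some $K$ satisfies~\eqref{eq:acc}, so
$F(\btau)=I$ and $F$ is truthful.

Now condition on the signals and reports of the learning tasks. This fixes the
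learned $K$ and does not change the law of the scoring tasks. The conditional
expected payment is therefore $u(\bth,K)$, which is always at most $F(\bth)$.
Under $\btau$ it exceeds $F(\btau)-\epsilon$ whenever the learning signals
yield~\eqref{eq:acc}, an event of probability at least $1-\delta$. Both
conditions of Definition~\ref{def:approx} hold. For parts~2 and~3, it remains to
show that $F(\bth)<I$ for the relevant profiles.

\medskip
\emph{Part 2.} If $\bth$ is oblivious, the two reports in the bonus pair are
independent, so this pair also has the law of $(\hat X,\hat Y)$. Then
$u(\bth,K)=\E[Z-\Phi^*(Z)]=-\E[\ell(1,Z)]\le0$ for every $K$. Thus
$F(\bth)\le0<I$.

Next we check the sufficient condition for $I>0$. If $R=1$ almost surely, almost
every signal of Alice has posterior $P_Y$, contrary to stochastic relevance.
Since $\E[R]=1$, it follows that $R$ falls on each side of $1$ with positive
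probability. The zeros of the nonnegative convex function $\ell(\cdot,c)$ form
an interval on which $\Phi$ is affine, so one side of $1$ contains no zero.
Hence $I>0$ by~\eqref{eq:I}.

\medskip
\emph{Part 3.} Let $\bth$ be a non-permutation profile; by symmetry, suppose
$\theta_A$ is not a permutation. The supports of the laws $\theta_A(x,\cdot)$
are $|\X|$ nonempty subsets of $\X$. If they were disjoint, they would be
distinct singletons and $\theta_A$ would be a permutation. So two signals
$x\ne x'$ each produce some report $\hat x$ with positive probability.
Stochastic relevance gives a $y$ for which $a=\JP(x,y)$ and $a'=\JP(x',y)$
differ. By strict convexity,
\[
J(a,a')\triangleq\Phi(a)+\Phi(a')-2\Phi\bigl(\tfrac{a+a'}2\bigr)>0.
\]
Choose $\hat y$ with $\theta_B(y,\hat y)>0$. In the independent experiment, the
outcomes $(x,y,\hat x,\hat y)$ and $(x',y,\hat x,\hat y)$ both have positive
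probability; let $w$ be the smaller one. Any $K$ gives these outcomes the same
score $k=K(\hat x,\hat y)$. Keeping only these two terms in
Lemma~\ref{lem:identity},
\begin{equation}\label{eq:two}
I-u(\bth,K)\ \ge\ w\bigl(\ell(a,k)+\ell(a',k)\bigr)
\ =\ w\Bigl(J(a,a')+2\ell\bigl(\tfrac{a+a'}2,k\bigr)\Bigr)
\ \ge\ wJ(a,a').
\end{equation}
The right side is positive and does not depend on $K$, so $F(\bth)<I$.
\end{proof}

\begin{remark}[Known prior]
A scoring function $K^\star$ is \emph{ideal} in the sense of~\cite{SY21} if
$K^\star(x,y)$ is a subgradient of $\Phi$ at $\JP(x,y)$, that is, if
$\ell(\JP,K^\star)=0$. Lemma~\ref{lem:identity} then gives
$u(\btau,K^\star)=I$. Together with the bounds above, this yields the three
guarantees with no error when $K^\star$ is known, which is
\cite[Theorem~4.1]{SY21} with the same proviso in part~2. Our proof also applies
when no ideal scoring function exists, for instance when $\Phi(a)=a\log a$ and
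$P$ has a zero entry.
\end{remark}

\section{Conclusion}
A pairing mechanism pays the $\Phi$-mutual information of the signals, minus the
loss incurred when the ratio $\JP$ is predicted from the reports. A poor scoring
function and a dishonest strategy both enter only through this loss. This is why
the reduction of Schoenebeck and Yu needs no assumption about the learner's
behavior on manipulated data.

\appendix
\section{Proofs in Sect.~\ref{sec:mech}}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let the learner always output the constant $K\equiv c$. Every payment is
$c-\Phi^*(c)=0=I(P)$, so the learner is accurate. A mapping $F$ as in
Definition~\ref{def:approx} must have $F(\btau,P)\le\epsilon$ for every
$\epsilon>0$, and $F(\bth,P)\ge0$ for every $\bth$. Hence
$F(\btau,P)\le0\le F(\bth,P)$ even for oblivious $\bth$, and $F$ is not
informed-truthful.
\end{proof}

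\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $\beta=\min_{x,y}P_X(x)P_Y(y)$, and let $\gamma$ be the minimum of $J(a,a')$
over pairs of distinct values of $\JP$. Both are positive. We take
$C=|\X||\Y|/(\beta\gamma)$ and argue for Alice; the argument for Bob is the
same. Put
\[
\omega=\max_{x\ne x',\ \hat x}\ \min\{\theta_A(x,\hat x),\theta_A(x',\hat x)\}.
\]
If $\omega>0$, apply~\eqref{eq:two} to a maximizing triple $(x,x',\hat x)$,
taking $\hat y$ to be a most likely report on $y$. Then
$w\ge\beta\omega/|\Y|$, so $\epsilon\ge\beta\gamma\omega/|\Y|$. In all cases,
therefore, $|\X|\omega\le C\epsilon$.

If $|\X|\omega\ge1$, any permutation works. Otherwise let $\pi_A(x)$ be a most
likely report on $x$, so that $\theta_A(x,\pi_A(x))\ge1/|\X|>\omega$. By the
definition of $\omega$, we have $\theta_A(x',\pi_A(x))\le\omega$ for all
$x'\ne x$. So $\pi_A$ is injective, hence a permutation, and
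\[
\theta_A(x,\pi_A(x))=1-\sum_{x'\ne x}\theta_A(x,\pi_A(x'))
\ge1-|\X|\omega\ge1-C\epsilon.\qedhere
\]
\end{proof}

\end{document}
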